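# An elementary proof of a sharper bound for the moment Bautin index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P,q\in\mathbb C[z]$ and $a,b\in\mathbb C$. We prove that if the moments $\int_a^bP^kq\,dz$ vanish for $0\le k\le \deg q+\binom{\deg P}{2}$, then they all vanish. This strengthens a theorem of Batenkov and Binyamini, whose proof uses Fuchsian differential equations for Cauchy-type integrals. Our proof takes about a page. It uses one integration by parts, cancellation of leading terms, and a count of residues modulo $\deg P$.

## 1. Known results and what is new

Fix $a,b\in\mathbb C$. For polynomials $P,Q,q\in\mathbb C[z]$, consider the two moment sequences

$$
m_k(P,Q)=\int_a^b P^k\,Q\,P'\,dz,\qquad 
\widetilde m_k(P,q)=\int_a^b P^k\,q\,dz\qquad(k\ge0).
$$

Following [BB], let $N(P,Q,a,b)$ be the least $k$ with $m_k(P,Q)\neq0$, or $\infty$ if there is none. The *moment Bautin index* is

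$$
N(d_P,d_Q,a,b)=\sup\{\,N(P,Q,a,b)+1:\ \deg P\le d_P,\ \deg Q\le d_Q,\ N(P,Q,a,b)<\infty\,\},
$$

with $\sup\emptyset=0$. It is the number of initial moments whose vanishing forces all moments to vanish. Define $\widetilde N(P,q,a,b)$ and $\widetilde N(d_P,d_q,a,b)$ in the same way from $\widetilde m_k$.

**Previous results.** These indices arise in the study of periodic solutions of the Abel equation. Bounds in special cases, including $d_P=2,3$, are due to Blinov, Briskin and Yomdin; see [BBY, BY]. The first general bounds are the main theorem of Batenkov and Binyamini [BB, Theorem 1]:

$$
N(d_P,d_Q,a,b)\le d_Q+3(d_P-1)^2,\qquad
\widetilde N(d_P,d_q,a,b)\le 2+d_q+3(d_P-1)^2. \tag{1}
$$

Their proof writes the moment generating function as a Cauchy-type integral of $Q\circ P^{-1}$, following [PRY]. It extends a result of Kisunko [K] to obtain an inhomogeneous Fuchsian equation for this integral. It then estimates the divisor of a Wronskian to bound the degree of the equation, and uses monodromy to show that the inhomogeneous term is nonzero.

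I know of no other proof of (1) and no better general bound. For Laurent polynomials on a circle, a bound in terms of the degrees was given by Pakovich [P, §7].

**The new result.** We treat both sequences at once.

**Theorem 1.** *Let $P\in\mathbb C[z]$ have degree $n\ge1$, and let $w=1$ or $w=P'$. For $f\in\mathbb C[z]$ put*

$$
\mu_j(f)=\int_a^bP^jf\,w\,dz,\qquad v(f)=\min\{j\ge0:\mu_j(f)\ne0\},
$$

*with $\min\emptyset=\infty$. If $\deg f\le d$ and $v(f)<\infty$, then*

$$
v(f)\le d+\binom n2 .
$$

**Corollary 2.** *For all $a,b\in\mathbb C$ and all integers $d_P,d_Q,d_q\ge0$,*

$$
N(d_P,d_Q,a,b)\le d_Q+1+\binom{d_P}2,\qquad
\widetilde N(d_P,d_q,a,b)\le d_q+1+\binom{d_P}2. \tag{2}
$$

*Proof.* For nonconstant $P$, apply Theorem 1 with $(f,w)=(Q,P')$ and with $(f,w)=(q,1)$. For constant $P$ we have $m_k=0$ and $\widetilde m_k=P^k\widetilde m_0$, so any finite index is $0$. ∎

**Comparison with (1).** For $d_P\ge2$ we have $1+\binom{d_P}{2}\le2(d_P-1)^2$. Thus (2) strictly improves both inequalities in (1), and the coefficient of $d_P^2$ drops from $3$ to $1/2$. Also, (2) gives both inequalities for $d_P=0$ and the second one for $d_P=1$.

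In the one remaining case, $d_P=1$ in the first inequality, the printed bound in (1) is too small by one. Take $P=z$ and $[a,b]=[-1,1]$, and let $Q$ be the Legendre polynomial of degree $d_Q$. Its first nonzero moment has index $d_Q$, so $N(1,d_Q,-1,1)\ge d_Q+1$. Here (2) gives the exact value.

The proof of Theorem 1 occupies Section 2 and uses no outside results. Section 3 contains complements that are not needed for it.

## 2. Proof of Theorem 1

The key observation is that the degree can be raised by exactly $n$ while keeping the first $k$ moments zero.

**Lemma 3.** *Let $k\ge1$ be an integer. If $g\neq0$ and $v(g)\ge k$, then there is a polynomial $g^*$ with $\deg g^*=\deg g+n$ and $v(g^*)\ge k$.*

*Proof.* Let $G(z)=\int_a^z g\,w$. Then $G(a)=0$ and $G(b)=\mu_0(g)=0$. Put

$$
g^*=Pg+k\,\frac{P'}{w}\,G,\qquad\text{so that}\qquad g^*w=PG'+kP'G .
$$

This is a polynomial because $w$ divides $P'$. The terms $PG'$ and $kP'G$ both have degree $n+\deg(gw)$. The ratio of their leading coefficients is the positive number $(\deg G)/(kn)$, so they do not cancel. Hence $\deg g^*=\deg g+n$.

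Integration by parts gives $\int_a^bP^jP'G\,dz=-\frac1{j+1}\int_a^bP^{j+1}G'\,dz$. Therefore

$$
\mu_j(g^*)=\Bigl(1-\frac{k}{j+1}\Bigr)\,\mu_{j+1}(g).
$$

The second factor vanishes for $j<k-1$, and the first vanishes for $j=k-1$. ∎

*Proof of Theorem 1.* Let $K=v(f)<\infty$.

**Step 1: minimal degrees.** Since $\mu_j(Pg)=\mu_{j+1}(g)$, multiplication by $P$ lowers a finite positive value of $v$ by exactly one. So for each $k=0,\dots,K$ there is a polynomial with $v=k$, for instance $P^{K-k}f$. Let $f_k$ be such a polynomial of least degree, and put $e_k=\deg f_k$. Comparing $f_K$ with $f$, and $f_k$ with $Pf_{k+1}$, gives

$$
e_K\le d,\qquad e_k\le e_{k+1}+n\quad(0\le k<K). \tag{A}
$$

Moreover,

$$
\text{if } i<k \text{ and } e_i\equiv e_k \pmod n,\ \text{ then } e_i<e_k. \tag{B}
$$

Suppose instead that $i<k$ and $e_i=e_k+sn$ for an integer $s\ge0$. Applying Lemma 3 to $f_k$ a total of $s$ times gives a polynomial $g$ of degree $e_i$ with $v(g)\ge k>i$. Choose $c\in\mathbb C$ so that the leading terms cancel in $f_i-cg$. This polynomial has the same moments $\mu_0,\dots,\mu_i$ as $f_i$. So it is nonzero, has $v=i$, and has degree less than $e_i$. This contradicts the choice of $f_i$ and proves (B).

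By (B), the set $E=\{e_0,\dots,e_K\}$ consists of $K+1$ distinct nonnegative integers.

**Step 2: counting.** For integers $s\ge-1$, let $R_s$ be the set of residues modulo $n$ of those elements of $E$ that exceed $d+sn$. Then $R_{-1}\supseteq R_0\supseteq R_1\supseteq\cdots$. We claim that this chain decreases strictly until it becomes empty.

Let $s\ge0$ with $R_s\neq\emptyset$. Put $x=d+sn$, and let $k$ be the last index with $e_k>x$. By (A), we have $k<K$ and

$$
x-n<e_{k+1}\le x .
$$

So the residue of $e_{k+1}$ lies in $R_{s-1}$. On the other hand, every $e_i>x$ satisfies $i<k+1$ and $e_i>e_{k+1}$, so $e_i\not\equiv e_{k+1}\pmod n$ by (B). Thus the residue of $e_{k+1}$ does not lie in $R_s$, which proves the claim.

Since $|R_{-1}|\le n$, it follows that $|R_s|\le\max(n-1-s,\,0)$. The elements of $E$ in the interval $(d+sn,\ d+(s+1)n]$ have distinct residues, all in $R_s$. Hence

$$
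K+1=|E|\le |E\cap[0,d]|+\sum_{s\ge0}|R_s|\le (d+1)+\binom n2. \tag{3}
$$

This proves the theorem. ∎

## 3. Complements

### 3.1. The case $P(a)=P(b)$

This is the case relevant to the Abel equation. Here the same proof also gives the optimal coefficient of $\deg q$.

**Proposition 4.** *Let $n\ge2$, $d\ge0$ and $a\ne b$, and put $\rho=d+1-\lfloor (d+1)/n\rfloor$. Let $M$ be the maximum of $\widetilde N(P,q,a,b)+1$ over all pairs with*

$$
\deg P=n,\qquad P(a)=P(b),\qquad \deg q\le d,\qquad \widetilde N(P,q,a,b)<\infty .
$$

*Then*

$$
\rho\le M\le\rho+\binom{n-1}2 .
$$

*In particular, $M=\lfloor d/2\rfloor+1$ when $n=2$.*

*Proof.* For the upper bound, follow Section 2 with $w=1$ and $f=q$. For each $s\ge0$, the polynomial $P^sP'$ has degree $(s+1)n-1$, and all its moments vanish because $P(a)=P(b)$. If some $e_i$ were congruent to $-1$ modulo $n$, subtracting a multiple of a suitable $P^sP'$ would lower the degree of $f_i$ without changing its moments. So $E$ avoids this residue class. Consequently $|E\cap[0,d]|\le\rho$ and $|R_{-1}|\le n-1$. The count (3) becomes $K+1\le\rho+\binom{n-1}2$.

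For the lower bound, an affine change of variable lets us take $a=1$ and $b=\zeta=\exp(2\pi\sqrt{-1}/n)$. Let $P=z^n$, and let $L$ be the set of the $\rho$ integers in $[1,d+1]$ that are not divisible by $n$. For $0\le j<\rho$ and $\ell\in L$,

$$
\widetilde m_j(P,z^{\ell-1})=\frac{\zeta^\ell-1}{nj+\ell}.
$$

These numbers form a Cauchy matrix with its columns multiplied by nonzero constants, so the matrix is invertible. Hence some $q$ of degree at most $d$ has $\widetilde m_j(P,q)=0$ for $j<\rho-1$ and $\widetilde m_{\rho-1}(P,q)=1$. ∎

I do not know whether the terms quadratic in $n$ in Theorem 1 and Proposition 4 can be replaced by linear ones.

### 3.2. The Abel equation

Consider $y'=p(x)y^2+q(x)y^3$ on $[a,b]$, where $p=P'$ has degree $d_p$ and $P(a)=P(b)=0$. A solution is *periodic* if $y(a)=y(b)$. The polynomial $P$ is *definite* if, for every polynomial $q$, the vanishing of all $\widetilde m_k(P,q)$ forces $P$ and $\int q$ to be polynomials in a common polynomial $W$ with $W(a)=W(b)$.

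We use the following theorem of Blinov, Briskin and Yomdin [BBY], in the form stated in [BB, Theorem 2]. Fix $a,b,d_q$ and a definite $P$. Then for all sufficiently small $q$ of degree at most $d_q$, the number of isolated periodic solutions with $|y(a)|$ sufficiently small is at most $\widetilde N(d_p+1,d_q,a,b)+3$.

By Corollary 2, this number is at most

$$
4+d_q+\tfrac12\,d_p(d_p+1),
$$

which improves the bound $5+d_q+3d_p^2$ of [BB].

### 3.3. Sources of the ideas

The two operations combined in Lemma 3, namely $g\mapsto Pg$ and $g\mapsto P'\int g$ when $w=1$, are one-variable versions of the standard operations on the Brieskorn module [Br]. Sorting a set of degrees by residue modulo $n$ is familiar from Apéry's treatment of numerical semigroups [A]. No result from either theory is used.

## References

[A] R. Apéry, *Sur les branches superlinéaires des courbes algébriques*, C. R. Acad. Sci. Paris 222 (1946), 1198–1200.

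[BB] D. Batenkov and G. Binyamini, *Uniform upper bounds for the cyclicity of the zero solution of the Abel differential equation*, J. Differential Equations 259 (2015), 5769–5781; arXiv:1504.02208. Statements are quoted from the arXiv version.

[BBY] M. Blinov, M. Briskin and Y. Yomdin, *Local center conditions for the Abel equation and cyclicity of its zero solution*, in Complex Analysis and Dynamical Systems II, Contemp. Math. 382, Amer. Math. Soc., 2005.

[Br] E. Brieskorn, *Die Monodromie der isolierten Singularitäten von Hyperflächen*, Manuscripta Math. 2 (1970), 103–161.

[BY] M. Briskin and Y. Yomdin, *Tangential version of Hilbert 16th problem for the Abel equation*, Mosc. Math. J. 5 (2005), 23–53.

[K] V. Kisunko, *Cauchy type integrals and a D-moment problem*, C. R. Math. Acad. Sci. Soc. R. Can. 29 (2007).

[P] F. Pakovich, *On rational functions orthogonal to all powers of a given rational function on a curve*, arXiv:0910.2105.

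[PRY] F. Pakovich, N. Roytvarf and Y. Yomdin, *Cauchy-type integrals of algebraic functions*, Israel J. Math. 144 (2004), 221–291.
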